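\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\kb}{\bar{k}}
\DeclareMathOperator{\Gal}{Gal}

\title{Differential transcendence of generalized Kreweras walks\\
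and other quadrant walks with large forward steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weighted walks in the quarter plane with small backward steps and arbitrarily
long forward steps are studied, for step sets not contained in a half-plane. If
at least one step is large, then the generating function satisfies a polynomial
differential equation in a catalytic variable exactly when the orbit of the
model is finite. If the orbit is infinite, there is no such equation in the
length variable either. The differentially algebraic models with an infinite
group, known for small steps, thus have no counterpart with large forward
steps. In particular, the generalized Kreweras walks with steps
$\{(a,b),(-1,0),(0,-1)\}$ are differentially transcendental in every variable
unless $a=b=1$. The proof works for kernel curves of any genus, and rests on a
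classification of the algebraic correspondences that preserve a projective
connection.
\end{abstract}

\section{Introduction}\label{sec:intro}

In this article we decide which quadrant walks with small backward steps and
large forward steps have a differentially algebraic generating function. We
first fix the terminology and state the result, and then describe its
motivation and the earlier work.

\begin{definition}[Model]
A \emph{model} is a finite set of steps $\cS\subset\{-1,0,1,2,\dots\}^2$ with
positive real weights $w_{ij}$, which is not contained in a closed half-plane
bounded by a line through the origin. Its \emph{step polynomial} is
$S(x,y)=\sum w_{ij}x^iy^j$. A step is \emph{large} if one of its coordinates is
at least $2$.
\end{definition}

Walks start at a point $(i_0,j_0)$ and stay in $\mathbb{Z}_{\geq0}^2$. We assume
throughout that the starting point is \emph{free}: the walks can reach points
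with both coordinates arbitrarily large. Every point is free if some step has
two positive coordinates. Let $q(i,j;n)$ be the total weight of the walks of
length $n$ that end at $(i,j)$, and set
\[
 Q(x,y;t)=\sum_{i,j,n\geq0}q(i,j;n)\,x^iy^jt^n .
\]
This series is \emph{D-algebraic} in one of its variables if it satisfies a
non-trivial polynomial differential equation in that variable, with
coefficients in $\CC(x,y,t)$. Otherwise it is \emph{D-transcendental} in that
variable. It is \emph{D-finite} if it satisfies a linear equation in each
variable.

\begin{definition}[Orbit, \cite{BBM21}]
The \emph{orbit} of a model is the smallest set of pairs of algebraic functions
of $x$ and $y$ which contains $(x,y)$ and is closed under changing one entry of
a pair without changing the value of $S$.
\end{definition}

\begin{theorem}\label{thm:main}
Consider a model with at least one large step, and a free starting point.
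\begin{enumerate}
\item If the orbit is infinite, then $Q(x,y;t)$ is D-transcendental in each of
$x$, $y$ and $t$.
\item If the orbit is finite, then $Q(x,y;t)$ is D-algebraic in $x$ and in $y$.
\end{enumerate}
\end{theorem}

Our motivation is the family of \emph{$(a,b)$-Kreweras walks}, whose steps are
$(a,b)$, $(-1,0)$ and $(0,-1)$ for positive integers $a$ and $b$. Asinowski,
Hackl and Selkirk~\cite{AHS22} analysed down-steps in generalized Dyck paths as
a step towards enumerating these walks. For $a=b=1$ they are the walks of
Kreweras~\cite{Kre65}, whose generating function is algebraic
(see~\cite{BM10}). No other member of the family has a solution of this kind.

\begin{corollary}\label{cor:kreweras}
If $(a,b)\neq(1,1)$, then for every starting point the generating function of
$(a,b)$-Kreweras walks is D-transcendental in each of $x$, $y$ and $t$.
\end{corollary}

For small steps the orbit comes from a group, and $Q$ is D-finite exactly when
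this group is finite; see~\cite{BM10,KR12,DER24} and the references there. Some
models with an infinite group are still D-algebraic~\cite{BBR21}. They were
separated from the D-transcendental ones by Dreyfus, Hardouin, Roques and
Singer~\cite{DHRS18}; see~\cite{HS21} for weights and~\cite{DH21} for the
variable $t$. These transcendence proofs use a translation on an elliptic curve.

With large steps the curve can have any genus, and the translation is replaced
by a multivalued correspondence. Bostan, Bousquet-M\'elou and
Melczer~\cite{BBM21} introduced the orbit, and proved non-D-finiteness for many
models from the irrationality of an asymptotic exponent. That argument does not
exclude non-linear equations. Bonnet and Hardouin~\cite{BH26} gave the orbit a
Galois structure and used it to prove algebraicity for certain models with small
backward steps. We know of no earlier proof of D-transcendence for a model with
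a large step.

\section{Structure of the paper and summary of results}\label{sec:summary}

Section~\ref{sec:kernel} collects the analytic facts about the walks and proves
the easy second part of Theorem~\ref{thm:main}. Its main observation is that the
kernel remains irreducible over a field which contains $Q(x,0;t)$.

Section~\ref{sec:lie} deduces that a differential equation for $Q$ is shared by
the whole orbit, and turns it into an invariant projective connection.
Section~\ref{sec:unif} shows that a correspondence with infinite orbits which
preserves such a connection comes from discrete groups acting on the sphere, the
plane or the hyperbolic plane (Theorem~\ref{thm:unif}). That section does not
refer to walks. In Section~\ref{sec:class} we show that this forces the steps to
be small, and then treat generalized Kreweras walks.
Table~\ref{tab:summary} shows the resulting classification.

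\begin{table}[ht]
\centering
\caption{The nature of $Q(x,y;t)$. The first two rows are known results, quoted
for walks starting at the origin.}\label{tab:summary}
\medskip
\begin{tabular}{|l|l|l|l|}
\hline
Forward steps & Orbit & Nature of $Q$ & Reference\\
\hline
small & finite & D-finite & \cite{BM10,DER24}\\
small & infinite & D-algebraic for some models only & \cite{BBR21,DHRS18,HS21}\\
\hline
large & finite & D-algebraic in $x$ and $y$ & Theorem~\ref{thm:main}\,(2)\\
large & infinite & D-transcendental in $x$, $y$ and $t$ & Theorem~\ref{thm:main}\,(1)\\
\hline
\end{tabular}
\end{table}

Several ideas come from other areas. The passage to a projective connection is
modelled on Ritt's theorem on Poincar\'e functions~\cite{Rit26} and its
treatment by Casale~\cite{Cas06}, which concern a single rational map. For
unramified correspondences, the relation with arithmetic groups goes back to
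Margulis; see~\cite{Moc98,Kri18}. Our correspondences may be ramified, and we
handle them with harmonic maps, following the strategy of Corlette and
Simpson~\cite{CS08} for representations of rank two.

\section{The kernel curve: An analytic approach}\label{sec:kernel}

In logarithmic coordinates, $S$ is strictly convex and proper on $\RR_{>0}^2$.
After rescaling $x$ and $y$ we may assume that its minimum is at $(1,1)$. Put
$t_c=1/S(1,1)$. For $0<t<t_c$ the positive solutions of $tS(x,y)=1$ form a
smooth closed curve $\cO_t$ around $(1,1)$, which we call the \emph{oval}.

Let $K=xy(1-tS)$ be the \emph{kernel} and $M=x^{i_0+1}y^{j_0+1}$. Building
walks step by step gives the usual equation
\begin{equation}\label{eq:kernel}
 K(x,y)\,Q(x,y)=M-A(x)-B(y),
\end{equation}
where the variable $t$ is omitted and
\[
 A(x)=-K(x,0)Q(x,0),\qquad B(y)=-K(0,y)Q(0,y)+K(0,0)Q(0,0).
\]
Both series have non-negative coefficients, and $(A+B)/(xy)$ counts the walks
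that leave the quadrant for the first time with their last step.

The series $Q$ converges when $|t|S(|x|,|y|)<1$. Hence $A$ is holomorphic on the
connected open set
\[
 \cU=\{(x,t): |x|<\xi\text{ and }|t|S(\xi,\zeta)<1\text{ for some }\xi,\zeta>0\}.
\]
Every statement in this section has a counterpart with $x$ and $y$ exchanged. By
Rouch\'e's theorem,
\begin{equation}\label{eq:rouche}
 \text{for $0<t<t_c$ and $|x|=1$, the polynomial $K(x,\cdot)$ has exactly one root with $|y|<1$.}
\end{equation}

Put $k=\CC(t)$, let $\kb$ be its algebraic closure, and embed $k$ in $\CC(x,y)$
by $t=1/S(x,y)$. Then $\CC(x,y)$ is obtained from $k(x)$ by adjoining a root of
$K$.

\begin{lemma}\label{lem:irred}
As a polynomial in $y$, the kernel is irreducible over the field of meromorphic
functions on $\cU$, and over $\kb(x)$. There is no field strictly between $k(x)$
and $\CC(x,y)$.
\end{lemma}

\begin{proof}
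Let $N$ be the largest ordinate of a step. For $x=1$ and $t\to0$, the $N+1$
roots of $K$ consist of one root $y_0\sim ct$ and $N$ roots
$Y_j\sim c'e^{2\pi ij/N}t^{-1/N}$, where $c,c'>0$. A small loop around $t=0$
fixes $y_0$ and permutes the $Y_j$ cyclically.

Now fix a small $t>0$ and decrease $x$ from $1$ to the smallest abscissa on
$\cO_t$. There the positive roots $y_0$ and $Y_0$ meet in a double root, and
$S_x\neq0$. Going around this abscissa and returning therefore exchanges $y_0$
and $Y_0$. Both loops lie in $\cU$, and they can be perturbed to avoid any proper
analytic subset. This proves irreducibility over the meromorphic functions on
$\cU$.

The two loops generate a doubly transitive group of permutations. The Galois
group over $k(x)$ is thus primitive, which is the last assertion. Finally, let
$k_1$ be the algebraic closure of $k$ in $\CC(x,y)$. Since $y$ is branched as a
function of $x$ for fixed $t$, we have $k_1(x)\neq\CC(x,y)$. Hence $k_1=k$, and
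$K$ is irreducible over $\kb(x)$.
\end{proof}

We write $C$ for the smooth projective curve over $\kb$ defined by $K=0$, and
$F=\kb(x,y)$ for its function field.

\begin{lemma}\label{lem:genus}
The curve $C$ has positive genus and cannot be defined over $\bar\QQ$.
\end{lemma}

\begin{proof}
Let $C_t$ be the compact Riemann surface of $K=0$, for $t\in(0,t_c)$ outside a
finite set. By~\eqref{eq:rouche}, the circle $|x|=1$ lifts to a closed curve in
$C_t$ on which $|y|<1$. This curve meets $\cO_t$ only above $x=1$, once and
transversally. So $\cO_t$ does not separate $C_t$, and the genus is positive.

Near $(1,1)$ the Morse lemma puts $C_t$ in the form $uv=\varepsilon$, with
$\varepsilon\to0$ as $t\to t_c$. Hence $\cO_t$ is the core of an annulus whose
modulus tends to infinity. On a fixed compact Riemann surface, non-separating
annuli have bounded moduli. If $C$ could be defined over $\bar\QQ$, then all but
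finitely many $C_t$ would be isomorphic, a contradiction.
\end{proof}

For $(x,y)\in\cO_t$, the numbers $tw_{ij}x^iy^j$ are the step probabilities of a
random walk with drift $(txS_x,tyS_y)$. By the meaning of $A+B$,
\begin{equation}\label{eq:escape}
 M-A(x)-B(y)=M\cdot\Pr(\text{the walk never leaves the quadrant}).
\end{equation}
This probability is zero if $S_x\leq0$ or $S_y\leq0$. If $S_x$ and $S_y$ are both
positive, then it is positive, by the law of large numbers and because the
starting point is free. Moreover, $A$ and $B$ converge at the largest abscissa
and ordinate of the oval, so the left-hand side is continuous on $\cO_t$.

Fix a positive point with $S_x<0$ and $S_y<0$. From now on we regard $A$ and $B$
as germs at this point, with $t=1/S(x,y)$. Thus
\begin{equation}\label{eq:AB}
 A+B=M .
\end{equation}
Let $\partial=\frac{\partial}{\partial x}-\frac{S_x}{S_y}\frac{\partial}{\partial y}$
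be differentiation with respect to $x$ at fixed $t$. For a function $z$ with
$\partial z\neq0$ we write $d/dz=(\partial z)^{-1}\partial$.

\begin{lemma}\label{lem:nonrat}
The function $\partial A$ does not belong to $k(x)$.
\end{lemma}

\begin{proof}
Otherwise $dB/dy\in\CC(x,y)$ by~\eqref{eq:AB}, and so $dB/dy\in k(y)$ by
Lemma~\ref{lem:irred}. Then $dA+dB=dM$ is an identity between rational
functions, and it holds along the entire oval. This makes~\eqref{eq:escape}
constant on $\cO_t$, although it takes both zero and positive values.
\end{proof}

An \emph{invariant} is an element of $\kb(x)\cap\kb(y)\subset F$. An invariant
takes the same value on all pairs in the orbit. Hence
\begin{equation}\label{eq:nocore}
 \text{if the orbit is infinite, then }\kb(x)\cap\kb(y)=\kb .
\end{equation}
Conversely, if the orbit is finite, then $k(x)\cap k(y)\neq k$, as shown
in~\cite{BH26}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(2)]
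Let $I(x)=J(y)$ be a non-constant invariant, and fix $t\in(0,t_c)$ outside a
finite set. Consider pairs $(f,g)$ of functions, meromorphic near the closed unit
disc, with $f(x)=g(y)$ on the part of $K=0$ near the closed unit bidisc. They
form a ring. A pair without poles is constant: by~\eqref{eq:rouche}, each
boundary value of either function is an interior value of the other, so the
maximum principle applies.

As $M$ is algebraic over $\CC(I)$, it is annihilated by a non-zero operator
$L\in\CC(I)[d/dI]$. By~\eqref{eq:kernel}, the ring contains $(LA,-LB)$ as well as
$(I,J)$. A polynomial of degree $d$ in these two pairs has $\binom{d+2}{2}$
coefficients, and only $O(d)$ linear conditions are needed to remove its poles.
Hence $LA$ is algebraic over $\CC(I)$, and $A$ is D-finite in $x$ for this $t$.

Consequently, one finite family of functions $x^i\partial^jA$ is linearly
dependent for uncountably many $t$. Its Wronskian vanishes identically in $x$ and
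$t$, which is a non-trivial differential equation for $A$.
By~\eqref{eq:kernel}, $Q$ is D-algebraic in $x$, and by symmetry in $y$.
\end{proof}

\section{Invariant projective connections: An algebraic approach}\label{sec:lie}

Let $\FF$ be an algebraic closure of $F$. Write
$\{u;z\}=u'''/u'-\frac32(u''/u')^2$ for the Schwarzian derivative, where
$'=d/dz$.

\begin{definition}[Projective connection]
A \emph{projective connection} is a family $R=(R_z)$, indexed by the
non-constant $z\in\FF$, such that
\begin{equation}\label{eq:conn}
 R_z=R_u\,(du/dz)^2+\{u;z\}\qquad\text{for all }u,z .
\end{equation}
It is \emph{invariant} if $R_x\in\kb(x)$ and $R_y\in\kb(y)$.
\end{definition}

A projective connection is determined by $R_x$. The difference of two of them is
a quadratic differential, and the mean of finitely many is again a projective
connection.

\begin{proposition}\label{prop:conn}
If the orbit is infinite and $Q$ is D-algebraic in one of $x$, $y$, $t$, then
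there is an invariant projective connection.
\end{proposition}

We prove this by means of three lemmas. For small steps, the part of the first
lemma that concerns $t$ is due to Dreyfus and Hardouin~\cite{DH21}, by a
different method.

\begin{lemma}\label{lem:vars}
If $Q$ is D-algebraic in one of $x$, $y$, $t$, then $A,\partial A,\partial^2A,\dots$
are algebraically dependent over $\CC(x,y)$.
\end{lemma}

\begin{proof}
Given an equation for $Q$ in $x$ or $t$, clear denominators, divide by the
largest possible power of $y$, and set $y=0$. This gives an equation for
$Q(x,0)$, hence one for $A$. In the same way an equation in $y$ or $t$ gives one
for $B$. Together with~\eqref{eq:AB}, this settles the variables $x$ and $y$.

Suppose that $A$ and $B$ are D-algebraic in $t$, and put
$a(x,y)=A(x;1/S(x,y))$. Varying $t$ at fixed $x$ amounts to varying $y$, so $a$
is D-algebraic in $y$. Since $a=M-B$, it is also D-algebraic in $x$. All its
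derivatives in $x$ therefore lie in the field generated by finitely many of them.
Each of these is D-algebraic in $y$: if $h$ is, then differentiating its minimal
equation with respect to $x$ gives a linear equation in $y$ for
$\partial h/\partial x$, with coefficients that are D-algebraic in $y$. Thus all
partial derivatives of $a$ lie in a field of finite transcendence degree over
$\CC(x,y)$. That field contains every $\partial^iA$.
\end{proof}

Let $\cK$ be a differential ring containing $\FF$. We call an automorphism $g$ of
$\cK$ a \emph{symmetry} if it preserves $\FF$, fixes $\kb$ pointwise, and
satisfies $g(dh/dz)=d(gh)/d(gz)$ for $h\in\cK$ and non-constant $z\in\FF$. Let
$G$ be the group of automorphisms of $\FF$ generated by $\Gal(\FF/\kb(x))$ and
$\Gal(\FF/\kb(y))$, a variant of the group of~\cite{BH26}. Its fixed field is
$\kb(x)\cap\kb(y)$.

\begin{lemma}\label{lem:w}
Under the hypothesis of Lemma~\ref{lem:vars}, there are a differential field
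$\cK$ of finite transcendence degree over $\FF$, a group $G_0$ of symmetries of
$\cK$ which induces on $\FF$ a subgroup of finite index in $G$, and an element
$w\in\cK$ fixed by $G_0$ with $\partial w\neq0$.
\end{lemma}

\begin{proof}
Let $Z$ be a differential indeterminate and $\fp$ the ideal of differential
polynomials over $\CC(x,y)$ that vanish at $Z=A$. By Lemma~\ref{lem:irred}, the
fields $k(x)(A,\partial A,\dots)$ and $\CC(x,y)$ are linearly disjoint over
$k(x)$. So $\fp$ is generated by polynomials in the $(d/dx)^iZ$ with coefficients
in $k(x)$. By symmetry and~\eqref{eq:AB}, it is also generated by polynomials in
the $(d/dy)^i(M-Z)$ with coefficients in $k(y)$.

Let $\Gal(\FF/\kb(x))$ act on the ring $\FF\{Z\}$ of differential polynomials by
fixing all $(d/dx)^iZ$. Let $\Gal(\FF/\kb(y))$ act by fixing all
$(d/dy)^i(M-Z)$. These automorphisms generate a group $\widetilde G$ of
symmetries. It preserves the ideal $\fp\FF\{Z\}$, and $gZ-Z\in\FF$ for every
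$g\in\widetilde G$.

By Lemma~\ref{lem:vars}, the derivatives of $A$ generate a finitely generated
extension of $\CC(x,y)$. Hence $\fp\FF\{Z\}$ has finitely many minimal primes
$\fp_1,\dots,\fp_r$, and these are differential ideals. Let $G_0$ be the subgroup
of $\widetilde G$ that preserves each of them. Let $\cK_i$ be the fraction field
of $\FF\{Z\}/\fp_i$, and $A_i$ the image of $Z$ in it.

For any $i$ and $j$, possibly equal, $\cK_i\otimes_\FF\cK_j$ is a domain because
$\FF$ is algebraically closed. The group $G_0$ acts on its fraction field $\cK$
and fixes $w=A_i\otimes1-1\otimes A_j$. Suppose that $\partial w=0$ for all $i$
and $j$. Then all $\partial A_i$ equal one element of $\FF$. As
$\Gal(\FF/k(x))$ permutes the $\fp_i$, this element lies in $k(x)$, which
contradicts Lemma~\ref{lem:nonrat}.
\end{proof}

The next lemma is a form of Lie's theorem that a finite-dimensional Lie algebra
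of vector fields on a line has dimension at most three.

\begin{lemma}\label{lem:lie}
Let $\cK$, $G_0$ and $w$ be as in Lemma~\ref{lem:w}, and suppose that the
$G_0$-orbit of $x$ is infinite. Then there is a projective connection with
values in $\FF$ such that $g(R_z)=R_{gz}$ for all $g\in G_0$.
\end{lemma}

\begin{proof}
The derivation $D=d/dw$ commutes with $G_0$, so it preserves the fixed field
$\cI$ of $G_0$. By assumption $x$ is transcendental over $\cI$. Let $\delta$ be
the exterior derivative on the K\"ahler forms of $\cK$ over $\cI$. Both $D$ and
$G_0$ act on these forms, commuting with $\delta$ and with each other. The
non-zero form
\[
 \eta=\frac{\delta x}{Dx}
\]
equals $\delta z/Dz$ for every non-constant $z\in\FF$, so it is fixed by $G_0$.
Put $\eta_i=D^i\eta$. A direct computation gives
$\delta\eta=\eta_0\wedge\eta_1$.

Let $\ell=D^n+c_{n-1}D^{n-1}+\dots+c_0$ be the monic operator of least order over
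$\cK$ with $\ell\eta=0$. It exists because the transcendence degree is finite.
By uniqueness its coefficients lie in $\cI$. Hence $\ell$ commutes with
$\delta$, and
\begin{equation}\label{eq:wedge}
 \ell(\eta_0\wedge\eta_1)=0 .
\end{equation}
We expand~\eqref{eq:wedge} in the independent forms $\eta_i\wedge\eta_j$ with
$i<j<n$.
\begin{itemize}
\item If $n\geq4$, the coefficient of $\eta_2\wedge\eta_{n-1}$ is
$\binom n2-n\neq0$. So this case does not occur.
\item If $n=3$, the coefficients of $\eta_1\wedge\eta_2$ and
$\eta_0\wedge\eta_1$ give $c_2=0$ and $2c_0=Dc_1$.
\item If $n=2$, we get $c_0=Dc_1$, that is, $\ell=D(D+b)$ with $b\in\cI$. If
$n=1$, then $\ell=D+b$ with $b\in\cI$. In both cases $(D-b)D(D+b)\eta=0$.
\end{itemize}
Taking $\rho=c_1/2$ for $n=3$, and $\rho=Db-b^2/2$ otherwise, we obtain
$\rho\in\cI$ with
\begin{equation}\label{eq:bol}
 \eta_3+2\rho\,\eta_1+(D\rho)\,\eta_0=0 .
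\end{equation}

Define $R_z=(\rho-\{z;w\})/(Dz)^2\in\cK$. This family satisfies~\eqref{eq:conn}
and $g(R_z)=R_{gz}$. For $s=\{x;w\}$ one has the identities
\[
 \delta s=\eta_3+2s\,\eta_1+(Ds)\,\eta_0,\qquad
 \delta(Dx)=(Dx)\,\eta_1+(D^2x)\,\eta_0 .
\]
Together with~\eqref{eq:bol}, they give $\delta R_x=(\partial R_x)\,\delta x$. So
$P(x,R_x)=0$ for an irreducible polynomial $P$ over $\cI$, which we normalize to
have one coefficient equal to $1$. Apply $\delta$ and $D$ to this relation and
compare the results. We find $P^D(x,R_x)=0$, where $P^D$ is obtained by
differentiating the coefficients. Hence $P^D=0$, and $R_x$ is algebraic over
$k'(x)$ for a field of constants $k'\subset\cI$ finitely generated over $\kb$.

It remains to descend to $\FF$. Replace each $R_z$ by the mean of its conjugates
over $\FF k'$. This preserves~\eqref{eq:conn} and $g(R_z)=R_{gz}$. Since $k'$
consists of constants, it is linearly disjoint from $\FF$ over $\kb$. Thus $R_x$
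is now a rational function, with coefficients in $\FF$, on a $\kb$-variety with
function field $k'$, and $G_0$ acts only on the coefficients. Evaluating at a
$\kb$-point where this function is defined completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conn}]
By~\eqref{eq:nocore} the fixed field of $G$ is $\kb$. The orbit of $x$ under
$G$, and hence under $G_0$, is therefore infinite. The connection of
Lemma~\ref{lem:lie} has finitely many images under $G$. Their mean $R$ is fixed
by $G$, so $R_x\in\kb(x)$ and $R_y\in\kb(y)$.
\end{proof}

\section{A connection to uniformization: Correspondences and discrete groups}\label{sec:unif}

In this section the ground field is $\CC$. Let $C$ be any compact Riemann
surface, and let $x\colon C\to X=\PP^1$ and $y\colon C\to Y=\PP^1$ be
non-constant maps with
\[
 \CC(x)\cap\CC(y)=\CC .
\]
An \emph{invariant differential} is a non-zero expression
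$\varphi=\varphi_1(x)\,dx^n=\varphi_2(y)\,dy^n$ with $n\geq1$ and rational
$\varphi_1,\varphi_2$. Any two of them have proportional powers, since a suitable
quotient lies in $\CC(x)\cap\CC(y)$.

Suppose that an invariant projective connection exists. We single out a
\emph{canonical} one. If there is an invariant differential $\varphi$, we take
$R_z=\{\int\varphi^{1/n};z\}$, which does not depend on the choice of $\varphi$.
If there is none, the invariant connection is unique.

A \emph{developing map} is a local solution $f$ of $\{f;x\}=R_x$, or equivalently
of $\{f;y\}=R_y$, near a general point of $C$. Let $\Gamma_X$, $\Gamma_Y$ and
$\Gamma_C$ be its monodromy groups on $X$, $Y$ and $C$. They are subgroups of
$\mathrm{PGL}_2(\CC)$, and $\Gamma_C$ has finite index in the other two. For
$\gamma\in\mathrm{PGL}_2$ put $\tau(\gamma)=(\operatorname{tr}\gamma)^2/\det\gamma$.

\begin{theorem}\label{thm:unif}
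Suppose that an invariant projective connection exists. Then the canonical one
has a developing map $f$ with values in a domain $\DD$, such that one of the
following holds:
\begin{enumerate}
\item $\DD=\PP^1$, and $\Gamma_X$, $\Gamma_Y$ are finite;
\item $\DD=\CC$, and $\Gamma_X$, $\Gamma_Y$ are infinite discrete groups of
Euclidean motions;
\item $\DD$ is the upper half-plane $\HH$, the groups $\Gamma_X$, $\Gamma_Y$ are
lattices in $\mathrm{PSL}_2(\RR)$, and $\tau$ takes algebraic values on
$\Gamma_C$.
\end{enumerate}
In each case $f$ induces holomorphic maps from $X$, $Y$ and $C$ onto the
compactifications of $\DD/\Gamma_X$, $\DD/\Gamma_Y$ and $\DD/\Gamma_C$.
\end{theorem}

We use two known results.

\begin{proposition}[\cite{HI03}; see also \cite{NPT22}]\label{prop:HI}
Let $\omega\neq0$ be a meromorphic $1$-form on a compact Riemann surface $Z$
which is not the pull-back of a translation-invariant form on $\CC$, on $\CC^*$,
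or on an elliptic curve. Equip $\CC(Z)$ with the derivation $h\mapsto dh/\omega$.
Then $\CC(Z)$ has only finitely many differential embeddings into any
differential field with constants $\CC$ and of finite transcendence degree.
\end{proposition}

\begin{proposition}[\cite{Cor92,GS92}; see also \cite{CS08}]\label{prop:harm}
Let $Z$ be a compact Riemann surface with finitely many points removed. Let $L$
be $\CC$ or a finite extension of $\QQ_p$, and let $\mathcal T$ be hyperbolic
$3$-space or the Bruhat--Tits tree of $L$, respectively. Let
$\varrho\colon\pi_1(Z)\to\mathrm{PGL}_2(L)$ have Zariski-dense image, and suppose
that the image of each loop around a puncture has a unipotent power. Then there
is a $\varrho$-equivariant harmonic map of finite energy from the universal cover
of $Z$ to $\mathcal T$. Any two such maps have the same Hopf differential, and
they coincide if $L=\CC$.
\end{proposition}

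The last assertion is the usual convexity argument: the distance between two such
maps is subharmonic on $Z$ with finite Dirichlet integral, hence constant. The
Hopf differential is the $(2,0)$-part of the pulled-back metric. It is a
holomorphic and integrable quadratic differential, so it is meromorphic at the
punctures. Harmonicity and finite energy are preserved by finite holomorphic
pull-back.

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
Suppose first that there is an invariant differential $\varphi$. Put
$\omega=\varphi^{1/n}$, a $1$-form on a finite cover $Z$ of $C$. Define $\FF$ and
$G$ as in Section~\ref{sec:lie}. The group $G$ multiplies $\omega$ by $n$-th
roots of unity, so the stabilizer of $\omega$ has finite index and moves $x$
through an infinite orbit. This gives infinitely many differential embeddings of
$\CC(Z)$ into $\FF$. By Proposition~\ref{prop:HI}, $\omega$ is pulled back from
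$\CC$, from $\CC^*$, or from an elliptic curve. With $f=\int\omega$, the first
possibility gives case~(1) and the other two give case~(2).

For the rest of the proof, suppose that there is no invariant differential. At a
point with local coordinate $z$, either $R_z$ has a pole of order $2+\nu$ with
$\nu>0$, and the point is \emph{irregular}, or
$R_z=(1-\theta^2)/(2z^2)+O(1/z)$. In the latter case $\theta$, defined up to
sign, is the \emph{exponent}. Pulling back with ramification index $e$ multiplies
$\nu$ and $\theta$ by $e$.

\begin{claim}\label{clm:fuchs}
There are no irregular points, and all exponents are rational.
\end{claim}

\begin{proof}
Call a function $\mu\colon X\sqcup Y\to\QQ$ \emph{balanced} if
\[
 e_x(p)\,\mu(x(p))=e_y(p)\,\mu(y(p))\qquad\text{for all }p\in C,
\]
where $e_x$ and $e_y$ are the ramification indices. Let $\mu_0=|\theta|$ at
points with a rational exponent, and $\mu_0=0$ elsewhere. This function is
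balanced, and equals $1$ at all but finitely many points.

If the claim fails, there is also a balanced function $\mu_1\geq0$ with finite
non-empty support. If there are irregular points, take $\mu_1=\nu$ at these. If
there is an irrational exponent $\theta_0$, take $\mu_1=|\theta/\theta_0|$ at the
points where $\theta\in\QQ\theta_0$. The support meets $X$, so we can choose
$c\in\QQ$ such that $\mu=\mu_0+c\mu_1$ satisfies $\sum_X(\mu-1)=-2$.

For a suitable $n$ there is then a differential $\varphi_1(x)\,dx^n$ of order
$n(\mu-1)$ at each point of $X$. Its pull-back has order
$n(e_x(p)\mu(x(p))-1)$ at $p\in C$. Since $\mu$ is balanced, the
Riemann--Hurwitz formula gives $\sum_Y(\mu-1)=-2$. So there is a differential on
$Y$ whose pull-back has the same divisor. The two pull-backs are proportional,
and we have found an invariant differential, a contradiction.
\end{proof}

Thus $f$ is a quotient of two solutions of a Fuchsian equation, and each local
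monodromy has a unipotent power. If $\Gamma_C$ is finite, then $f$ is algebraic
and we are in case~(1). Assume that $\Gamma_C$ is infinite.

\begin{claim}\label{clm:dense}
The group $\Gamma_C$ is Zariski dense in $\mathrm{PGL}_2(\CC)$.
\end{claim}

\begin{proof}
Otherwise the identity component of its Zariski closure fixes exactly one or two
points of $\PP^1$. This set of points is preserved by $\Gamma_X$ and $\Gamma_Y$.
If it is $\{0,\infty\}$, then $(df/f)^2$ is single-valued on $X$ and $Y$. If it
is $\{\infty\}$, then the local monodromies multiply $df$ by roots of unity. As
they generate $\Gamma_X$ and $\Gamma_Y$, a power of $df$ is single-valued on $X$
and $Y$. In both cases the differential is meromorphic, because the equation is
Fuchsian. It is therefore an invariant differential, a contradiction.
\end{proof}

The groups $\Gamma_X$ and $\Gamma_Y$ lie in $\mathrm{PGL}_2(L_0)$ for a finitely
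generated field $L_0$. For an embedding $\iota\colon L_0\to L$, apply
Proposition~\ref{prop:harm} to the resulting representations on $X$ and $Y$, with
the singular points removed. Both harmonic maps pull back to equivariant harmonic
maps for the same representation on $C$. Their Hopf differentials therefore agree
on $C$. As there is no invariant differential, \emph{these Hopf differentials
vanish}.

\begin{claim}\label{clm:int}
For every $\gamma\in\Gamma_C$, the number $\tau(\gamma)$ is an algebraic integer.
\end{claim}

\begin{proof}
Otherwise there is an embedding $\iota$ into a finite extension of some $\QQ_p$
with $|\iota\tau(\gamma)|>1$. Then $\iota\gamma$ fixes no point of the tree, so
the harmonic map is not constant. For a map into a tree, the modulus of the Hopf
differential is a constant multiple of the energy density. Hence the Hopf
differential does not vanish, a contradiction.
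\end{proof}

\begin{claim}\label{clm:arch}
Let $\iota\colon L_0\to\CC$ be an embedding for which $\iota\Gamma_C$ is
unbounded. Then $R$ has a developing map with values in $\HH$ and monodromy in
$\mathrm{PSL}_2(\RR)$, and $\iota$ fixes $\tau(\gamma)$ for every
$\gamma\in\Gamma_C$.
\end{claim}

\begin{proof}
The harmonic maps for $X$ and $Y$ pull back to the same map $u$ on the universal
cover of the punctured curve $C$. It is not constant and its Hopf differential
vanishes, so it is a branched minimal immersion into hyperbolic $3$-space. Write
the induced metric as $e^{2v}|dz|^2$ and the second fundamental form as
$\operatorname{Re}(h\,dz^2)$. Then $h\,dz^2$ is holomorphic, it is defined on the
punctured curves $X$ and $Y$, and the Gauss equation reads
\[
 \Delta v=e^{2v}+|h|^2e^{-2v}\geq2|h| .
\]
The curvature is at most $-1$. By the Ahlfors--Schwarz lemma, the subharmonic
function $v+\log|z|$ is bounded above near a puncture $z=0$. It therefore extends
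subharmonically, so $\Delta v$ has finite mass and $h$ is integrable there. Hence
$h\,dz^2$ is meromorphic on $X$ and $Y$, and it must vanish.

Consequently $u$ is a holomorphic map into a totally geodesic plane, which we
identify with $\HH$. It is equivariant under $\iota\Gamma_X$ and $\iota\Gamma_Y$,
which now lie in $\mathrm{PSL}_2(\RR)$. Near a puncture with finite monodromy,
$u$ is holomorphic in a root of $z$. Near a puncture with parabolic monodromy, a
M\"obius transform of $u$ is a multiple of $\log z$ plus a holomorphic function.
So $\{u;z\}$ is meromorphic and defines an invariant projective connection. By
uniqueness it equals $R$. Thus $u$ is a developing map, and its monodromy is
conjugate to that of $f$.
\end{proof}

By Claim~\ref{clm:int}, the values of $\tau$ on $\Gamma_C$ are integers of a
number field, which we take to be generated by them. By Claim~\ref{clm:arch} they
are bounded under every embedding of this field other than the identity. So they
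form a closed discrete subset of $\CC$. Now $\tau-1$ is the trace of the adjoint
representation, which is irreducible by Claim~\ref{clm:dense}. An element
$\gamma$ is therefore determined by finitely many values
$\tau(\gamma\gamma_i)$, with fixed $\gamma_i\in\Gamma_C$. It follows that
$\Gamma_C$ is discrete.

Being infinite, $\Gamma_C$ is unbounded, and Claim~\ref{clm:arch} applies to the
identity embedding. So we may assume that $f$ has values in $\HH$ and that the
three groups are Fuchsian. By the local forms found above, the induced map to
$\HH/\Gamma_C$ extends to all of $C$, sending each puncture to an interior point
or a cusp. As $C$ is compact and the map is open, $\HH/\Gamma_C$ is compact up to
finitely many cusps. This is case~(3).
\end{proof}

\section{Classification of the models}\label{sec:class}

\subsection{Infinite orbits}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(1)]
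Suppose that the orbit is infinite and that $Q$ is D-algebraic in one variable.
Choose a field isomorphism $\kb\cong\CC$. By~\eqref{eq:nocore} and
Proposition~\ref{prop:conn}, Theorem~\ref{thm:unif} applies to the kernel curve.
Let $E\subset F$ be the function field of $\DD/\Gamma_C$. It contains the
function fields $E_X\subset\kb(x)$ and $E_Y\subset\kb(y)$ of $\DD/\Gamma_X$ and
$\DD/\Gamma_Y$.

The group $\Gal(\kb/k)$ acts on $F$, fixing $x$ and $y$. We call a subfield
\emph{stable} if this group preserves it. By Lemma~\ref{lem:irred} and Galois
descent,
\begin{equation}\label{eq:prim}
 \text{no stable field lies strictly between $\kb(x)$ and $F$, or between $\kb(y)$ and $F$.}
\end{equation}

\begin{claim}\label{clm:stable}
The field $E$ is stable.
\end{claim}

\begin{proof}
Consider the subfields $E'$ with $\kb\subsetneq E'\subset F$ such that $R$
descends to the curve $C'$ of $E'$ and has all its exponents there in
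$\{0,1,\frac12,\frac13,\dots\}$. The field $E$ is one of them. Since $R$ is
canonical, it is fixed by $\Gal(\kb/k)$, and so this group permutes these fields.
It suffices to show that $E$ is the largest.

The monodromy group $\Gamma'$ of $f$ on $C'$ contains $\Gamma_C$ with finite
index, so it is discrete. The Riemann surface of $f$ over $C'$ is thus a
connected finite branched cover of $\DD$. The condition on the exponents says
that this cover is unramified, so it is trivial. Hence $C'$ is the
compactification of $\DD/\Gamma'$, and $E'\subset E$.
\end{proof}

The field $E$ is not contained in $\kb(x)$, since otherwise $E_Y$ would consist
of invariants. By~\eqref{eq:prim} and Claim~\ref{clm:stable} we get
$E\cdot\kb(x)=F$, and therefore
\[
 [F:\kb(x)]\leq[E:E_X]=[\Gamma_X:\Gamma_C].
\]
Let $\widetilde C$, $\widetilde X$ and $\widetilde Y$ be the Riemann surfaces of
$f$ over $C$, $X$ and $Y$, viewed as finite branched covers of $\DD$. The natural
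map $\widetilde C\to\widetilde X$ has degree $[F:\kb(x)]/[\Gamma_X:\Gamma_C]$, so
it is an isomorphism. The same holds for $\widetilde Y$. Hence \emph{the actions
of both $\Gamma_X$ and $\Gamma_Y$ on $\DD$ lift to $\widetilde C$}, with
quotients $X$ and $Y$ up to cusps.

\smallskip\noindent\emph{The sphere and the plane.}
In cases~(1) and~(2) of Theorem~\ref{thm:unif}, some subgroup $\Gamma_0$ of
finite index in $\Gamma_C$ is normal in both $\Gamma_X$ and $\Gamma_Y$. In
case~(1) take the trivial group. In case~(2) intersect the images of the
translation subgroup of $\Gamma_C$ under the finite group generated by all
rotation parts.

The compactification $Z$ of $\widetilde C/\Gamma_0$ is a Galois cover of both $X$
and $Y$. By~\eqref{eq:nocore}, the two Galois groups generate an infinite group
of automorphisms. So $Z$ has genus at most one. Since $Z$ covers $C$,
Lemma~\ref{lem:genus} shows that both are elliptic curves with transcendental
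$j$-invariants. Hence all automorphisms of $Z$ have the form $z\mapsto\pm z+c$,
and $C$ is the quotient of $Z$ by a group of translations.

It follows that $x\colon C\to X$ is the quotient by a group $T\rtimes\{\pm1\}$,
where $T$ is the group of all translations of $C$ that preserve $x$. The function
field of $C/T$ is stable and has degree $2$ over $\kb(x)$. By~\eqref{eq:prim} it
equals $F$, so $K$ has degree $2$ in $y$. In the same way $K$ has degree $2$ in
$x$. Then no step is large, contrary to the hypothesis.

\smallskip\noindent\emph{The hyperbolic plane.}
We are therefore in case~(3). The group $\Lambda$ generated by $\Gamma_X$ and
$\Gamma_Y$ is not discrete, since otherwise the functions on $\HH/\Lambda$ would
be invariants. As it contains a lattice, it is dense in $\mathrm{PSL}_2(\RR)$.
The branch values of $\widetilde C\to\HH$ form a closed discrete
$\Lambda$-invariant set, which must be empty. So $\widetilde C=\HH$, and $C$ is
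the compactification of $\HH/\Gamma_C$.

There are only countably many conjugacy classes of lattices on which $\tau$ takes
algebraic values, and our argument applies to every isomorphism $\kb\cong\CC$.
The conjugates of $C$ under field automorphisms of $\CC$ thus fall into countably
many isomorphism classes. A curve with this property can be defined over
$\bar\QQ$, see~\cite{Gon06}. This contradicts Lemma~\ref{lem:genus} and completes
the proof.
\end{proof}

\begin{remark}
Reversing all steps does not affect the finiteness of the orbit. Of the $13\,110$
step sets in $\{-2,-1,0,1\}^2$ examined in~\cite{BBM21}, exactly $12\,870$ have
an infinite orbit. By Theorem~\ref{thm:main}, the reversal of each of these that
is not contained in a half-plane is D-transcendental, for every free starting
point.
\end{remark}

\subsection{Generalized Kreweras walks}

\begin{proof}[Proof of Corollary~\ref{cor:kreweras}]
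Let $S=x^ay^b+1/x+1/y$. Every starting point is free, so it suffices to show that
a finite orbit forces $a=b=1$. With $t=1/S(x,y)$, the coordinates
\[
 p=t/x,\qquad q=t/y,\qquad r=tx^ay^b
\]
identify $\RR_{>0}^2$ with the open triangle $p+q+r=1$, where $p,q,r>0$. Here
$t^{a+b+1}=p^aq^br$.

Let $\sigma_1$ be the analytic involution of $\RR_{>0}^2$ that fixes $x$ and
exchanges the two positive values of $y$ with the same value of $S$. Define
$\sigma_2$ in the same way with $y$ fixed. In the triangle, $\sigma_1$ fixes $p$
and applies to $z=q/(1-p)$ the decreasing involution of $[0,1]$ that preserves
$z^b(1-z)$. It therefore extends to a homeomorphism of the closed triangle, which
fixes the vertex $p=1$ and exchanges the other two. Likewise $\sigma_2$ fixes the
vertex $q=1$ and exchanges the other two. So $\sigma=\sigma_1\sigma_2$ preserves
orientation and permutes the vertices cyclically.

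The iterates of $\sigma$ belong to the orbit. If the orbit is finite, then
$\sigma$ has finite order. A periodic orientation-preserving homeomorphism of a
closed disc is conjugate to a rotation~\cite{CK94}, so $\sigma^3$ is the identity.

In logarithmic coordinates, the Hessian of $S$ at its minimum is proportional to
\[
 \begin{pmatrix}a(a+1)&ab\\ ab&b(b+1)\end{pmatrix}.
\]
The Jacobians of $\sigma_1$ and $\sigma_2$ at this point are therefore
\[
 \begin{pmatrix}1&0\\[2pt]-\frac{2a}{b+1}&-1\end{pmatrix}
 \qquad\text{and}\qquad
 \begin{pmatrix}-1&-\frac{2b}{a+1}\\[2pt]0&1\end{pmatrix}.
\]
Their product has trace $\frac{4ab}{(a+1)(b+1)}-2$, which lies in $[-1,2)$.
Because $\sigma^3$ is the identity, this trace is $-1$, and hence $a=b=1$.
\end{proof}

\section*{Conclusion}

For models with small backward steps and at least one large step, the orbit alone
decides whether $Q(x,y;t)$ is D-algebraic in the catalytic variables. An infinite
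orbit also rules out any differential equation in $t$. Among the generalized
Kreweras walks, only the classical ones satisfy a differential equation.

Several questions are not addressed here. We make no claim about the variable $t$
when the orbit is finite, or about the specializations $Q(0,0;t)$ and $Q(1,1;t)$.
For step sets contained in a half-plane there is no oval, and
Lemma~\ref{lem:genus} can fail. Large backward steps lead to several unknown
series on each axis. Theorem~\ref{thm:unif} does not depend on the size of the
steps, but Lemmas~\ref{lem:irred} and~\ref{lem:w} would have to be replaced.

\end{document}
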